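\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sub}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}_q}

\begin{document}
\begin{center}
\textbf{\Large A Short Proof of the Formulas for Generalized\\[2pt]
Hamming Weights of Irreducible Cyclic Codes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}-Yang, Li, Feng and Lin found two formulas
for the generalized Hamming weights of an arbitrary irreducible cyclic
code. The first involves Gauss sums, and from it they derived the
second, which involves intersections of subspaces with a multiplicative
group. We give a short proof of both in the opposite order. The second
formula is a count of cosets and needs no characters. The first is the
same count, rewritten by one interchange of summation. Nothing about
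Gauss sums is used beyond their definition.

\noindent\textbf{keywords}-generalized Hamming weight, irreducible
cyclic code, Gauss sum, dual subspace.

\section{Introduction}

Let $C\subseteq\F_q^n$ be a linear code of dimension $k$. We write
$\sub{V}{r}$ for the collection of $r$-dimensional subspaces of an
$\F_q$-space $V$. The support $\mathrm{Supp}(V)$ of a subcode $V$
consists of the coordinates that do not vanish identically on $V$. The
numbers
$$d_r(C)=\min\left\{|\mathrm{Supp}(V)|: V\in\sub{C}{r}\right\}
\qquad(1\leq r\leq k)$$
are the generalized Hamming weights (GHWs) of $C$, and together they
form its weight hierarchy.

These invariants go back to Helleseth, Kl{\o}ve and Mykkeltveit [2] and
to Wei [10]. Binary irreducible cyclic codes were studied in [3,9]. For
arbitrary $q$, the main theorem of Yang, Li, Feng and Lin
[12, Theorem 3.1] gives two formulas for $d_r(C)$, reproduced as (3.2)
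and (3.3) below. Their proof expands the number of vanishing coordinates
in additive and then in multiplicative characters, and determines which
of the latter contribute. This yields (3.2). Fourier inversion and the
identity $G_Q(\chi)G_Q(\overline{\chi})=\chi(-1)Q$ then yield (3.3).

The method has since been carried over to reducible cyclic codes [6,11]
and to codes given by defining sets [4,5]. The closest of these
treatments is that of F.~Li [5]. He proves an intersection formula for
general defining sets by means of additive characters, and then counts
the zeros a second time to get an analogue of (3.2) for certain
cyclotomic codes. Jian [4] obtains a version of (3.2) with Gauss periods
over odd prime fields. S.~Li [6] passes from Gauss periods to an
analogue of (3.3) by Fourier inversion.

In this paper the zeros are counted only once, without characters, and
the result is (3.3). The sum in (3.2) is then evaluated directly and
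found to be the same count. The theorem is that of [12], in full
generality, and the ingredients are classical. Viewing the zeros of a
subcode as points in a dual subspace is the geometric approach of
Tsfasman and Vl\u{a}du\c{t} [8]. The product
$\F_q^{\ast}\langle\alpha\rangle$ is used in the same role by Ding and
Yang [1] and in [4]. The interchange of summation is an instance of
Poisson summation, which [12] applies in the other direction. Our
contribution is the arrangement, which makes the other steps of the
earlier proofs unnecessary.

Section 2 records two elementary identities. Section 3 contains the
proof. Section 4 shows that the complete weight hierarchies in [12] can
now be reached without characters, and Section 5 concludes. Results of
[4,5,6,12] are numbered as in their arXiv versions.

\section{Preliminaries}

Let $q$ be a power of a prime $p$, let $Q=q^k$, and put
$\zeta_m=\exp(2\pi\sqrt{-1}/m)$. The trace from $\F_Q$ to $\F_q$ is
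written $T_q^Q$. For an $\F_q$-subspace $H$ of $\F_Q$ we put
$H^{\ast}=H\setminus\{0\}$. We take for granted that the trace is linear,
surjective and transitive, and that a nontrivial character of a finite
abelian group sums to zero [7, Chapters 2 and 5].

\subsection{Gauss sums}

Put $\lambda(x)=\zeta_p^{T_p^Q(x)}$. The Gauss sum of a character $\chi$
of $\F_Q^{\ast}$ is
$G_Q(\chi)=\sum_{x\in\F_Q^{\ast}}\chi(x)\lambda(x)$. For $\beta\neq0$,
the substitution $x=\beta y$ turns this definition into
\begin{equation}
G_Q(\chi)\overline{\chi}(\beta)=\sum_{y\in\F_Q^{\ast}}\chi(y)\lambda(\beta y).
\end{equation}

\subsection{Duality of subspaces}

For an $\F_q$-subspace $H$ of $\F_Q$ let
$$H^{\perp}=\{y\in\F_Q: T_q^Q(\beta y)=0\ \textrm{for all}\ \beta\in H\}.$$
The form $T_q^Q(\beta y)$ is nondegenerate, so $H\mapsto H^{\perp}$ is a
bijection from $\sub{\F_Q}{r}$ onto $\sub{\F_Q}{k-r}$. Moreover,
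\begin{equation}
\sum_{\beta\in H}\lambda(\beta y)=
\begin{cases}|H|, & \textrm{if } y\in H^{\perp},\\
0, & \textrm{otherwise}.\end{cases}
\end{equation}
Indeed, in the first case every term is $1$. In the second,
$\beta\mapsto T_q^Q(\beta y)$ maps $H$ onto $\F_q$, so
$\beta\mapsto\lambda(\beta y)$ is a nontrivial character of $H$.

\section{General Results}

The setting is that of [12].
\begin{itemize}
\item[(A)] $n\geq1$ is prime to $q$, the order of $q$ modulo $n$ is $k$,
and $Q-1=en$.
\item[(B)] $\F_Q^{\ast}=\langle\theta\rangle$ and $\alpha=\theta^e$. Thus
$\alpha$ has order $n$ and $\F_q(\alpha)=\F_Q$.
\item[(C)] $e'=\gcd\left(e,\frac{Q-1}{q-1}\right)$ and
$D=\langle\theta^{e'}\rangle$.
\item[(D)] $\varphi$ is the character of $\F_Q^{\ast}$ with
$\varphi(\theta)=\zeta_{e'}$. Its kernel is $D$.
\end{itemize}
The irreducible cyclic code under study is $C=\{c(\beta):\beta\in\F_Q\}$,
where
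\begin{equation}
c(\beta)=\left(T_q^Q(\beta),T_q^Q(\beta\alpha),\ldots,
T_q^Q(\beta\alpha^{n-1})\right).
\end{equation}
The powers of $\alpha$ span $\F_Q$, so the linear map $c$ is injective.
The $r$-dimensional subcodes of $C$ are therefore the spaces $c(H)$ with
$H\in\sub{\F_Q}{r}$.

\medskip
\textsl{Theorem 3.1:} ([12, Theorem 3.1]) For $1\leq r\leq k$, the number
$N_r=n-d_r(C)$ is given by each of the following formulas.
\begin{itemize}
\item[(1)]
\begin{equation}
N_r=\frac{q^k-q^r}{eq^r}+\frac{1}{eq^r}\max\left\{
\sum_{\tau=1}^{e'-1}G_Q(\varphi^{\tau})
\sum_{\beta\in H^{\ast}}\overline{\varphi}^{\tau}(\beta):
H\in\sub{\F_Q}{r}\right\}.
\end{equation}
\item[(2)]
\begin{equation}
N_r=\frac{e'}{e}\max\left\{|W\cap D|: W\in\sub{\F_Q}{k-r}\right\}.
\end{equation}
\end{itemize}

\textsl{Proof:} Let $H\in\sub{\F_Q}{r}$ and $W=H^{\perp}$. By (3.1), the
$i$-th coordinate vanishes on $c(H)$ exactly when $\alpha^i\in W$. So
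$N_r$ is the maximum over $H$ of $N(H)=|W\cap\langle\alpha\rangle|$.

(2). The groups $\langle\alpha\rangle$ and $\F_q^{\ast}$ are generated by
$\theta^e$ and $\theta^{(Q-1)/(q-1)}$, so their product is $D$. Hence $D$
is a disjoint union of $e/e'$ cosets $a\langle\alpha\rangle$ with
$a\in\F_q^{\ast}$. Since $aW=W$, each of them meets $W$ in $N(H)$
elements. Thus
\begin{equation}
e\,N(H)=e'\,|W\cap D|,
\end{equation}
and (3.3) follows because $W$ runs through $\sub{\F_Q}{k-r}$.

(1). The function $f=\sum_{\tau=1}^{e'-1}\varphi^{\tau}$ equals $e'-1$ on
$D$ and $-1$ elsewhere on $\F_Q^{\ast}$, and its values sum to zero.
Denote the double sum in (3.2) by $S(H)$. By (2.1),
$$S(H)=\sum_{y\in\F_Q^{\ast}}f(y)\sum_{\beta\in H^{\ast}}\lambda(\beta y).$$
Including $\beta=0$ adds $\sum_y f(y)=0$, so (2.2) and (3.4) give
\begin{equation}
S(H)=q^r\sum_{y\in W^{\ast}}f(y)
=q^r\left(e'|W\cap D|-|W^{\ast}|\right)
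=eq^rN(H)-(q^k-q^r).
\end{equation}
Maximizing over $H$ gives (3.2). \qed

\medskip
\textsl{Remark:} Several steps of the proof in [12] have disappeared.
We choose no basis of $H$ and form no product of $r$ exponential sums.
The characters of order dividing $e$ are never introduced, so there is
no need to show that some drop out or to identify the others. We do not
use $|G_Q(\chi)|=\sqrt{Q}$, the relation between $G_Q(\chi)$ and
$G_Q(\overline{\chi})$, or the value of the trivial Gauss sum. Unlike
[4,5,6], we never expand $N(H)$ in characters or pass through Gauss
periods.

\medskip
As in [12], the weights for large $r$ can be read off from (3.3).

\medskip
\textsl{Corollary 3.2:} Let $m$ be a divisor of $k$ with
$e'\mid\frac{Q-1}{q^m-1}$. If $r\geq1$ and $k-m\leq r\leq k$, then
$$d_r(C)=n-\frac{e'}{e}(q^{k-r}-1).$$
In particular, if $e'=1$ then $d_r(C)=(q^k-q^{k-r})/e$ for
$1\leq r\leq k$.

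\textsl{Proof:} We always have $|W\cap D|\leq q^{k-r}-1$. The hypothesis
says that $\F_{q^m}^{\ast}\subseteq D$, so equality holds when
$W\subseteq\F_{q^m}$. For $e'=1$ take $m=k$. \qed

\section{Further Results on $d_r(C)$}

This section is not needed for Theorem 3.1. Apart from $e'=1$, the whole
hierarchy is determined in [12] in two cases, each time with the help of
an explicit evaluation of Gauss sums.
\begin{itemize}
\item[(I)] $e'=2$ [12, Theorem 4.1]. Here $\frac{Q-1}{q-1}$ is even, so
$q$ is odd and $k$ is even.
\item[(II)] The semiprimitive case of [12, Corollary 4.4]. Here $k$ is
even and $q^{k/2}$ is an odd power of a number
$p^t\equiv-1\pmod{e'}$.
\end{itemize}
In both cases $e'\mid q^{k/2}+1$. The maximum in (3.3) can then be found
by a dimension count due to S.~Li [6, Section 4], who gave it in the
semiprimitive case. We repeat it because, combined with our proof of
(3.3), it gives both hierarchies with no characters at any stage.

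\medskip
\textsl{Theorem 4.1:} If $k=2m$ and $e'\mid q^m+1$, then
$$d_r(C)=\begin{cases}
\frac{1}{e}(q^m+1-e')(q^m-q^{m-r}), & \textrm{for } 1\leq r\leq m,\\[2pt]
n-\frac{e'}{e}(q^{k-r}-1), & \textrm{for } m\leq r\leq k.
\end{cases}$$

\textsl{Proof:} The second line is Corollary 3.2, so let $r\leq m$. Put
$K=\F_{q^m}$ and $M=(q^m+1)/e'$. As $K^{\ast}\subseteq D$, the group $D$
consists of $M$ of the $q^m+1$ cosets $\gamma K^{\ast}$. A subspace $W$
of codimension $r$ meets each $\gamma K$ in dimension at least $m-r$.
Removing from $W^{\ast}$ its elements in the cosets outside $D$, we get
\begin{align*}
|W\cap D|&\leq q^{2m-r}-1-(q^m+1-M)(q^{m-r}-1)\\
&=|D|-(M-1)(q^m-q^{m-r}).
\end{align*}
Now choose $W\supseteq K$. For each $\gamma\in\F_Q^{\ast}\setminus D$ we
have $W+\gamma K=\F_Q$, so $\dim(W\cap\gamma K)=m-r$ and equality holds.
Since $n=\frac{e'}{e}|D|$, formula (3.3) gives
$d_r(C)=\frac{e'}{e}(M-1)(q^m-q^{m-r})$, as claimed. \qed

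\medskip
\textsl{Remark:} For $e'=2$ and $r\leq m$ we obtain
$d_r(C)=\frac1e(q^m-1)(q^m-q^{m-r})$, in agreement with [4]. The value
$\frac1e(q^m-1)(q^{m-r}+1)$ printed for this range in the arXiv version
of [12, Theorem 4.1] is $N_r$ rather than $d_r(C)$.

\section{Conclusion}

The two formulas of [12] both describe the number
$|H^{\perp}\cap\langle\alpha\rangle|$. Counting cosets gives (3.3), and
one application of orthogonality converts it into (3.2). The identities
(3.4) and (3.5) hold before any maximum is taken, so they give the
support size of every subcode. Evaluating the maximum for general $e'$
and intermediate $r$ is a separate problem, which we have not addressed.

\end{document}
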